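\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\toda}[1]{\langle #1\rangle}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\THH}{THH}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
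\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{An embedding theorem for $n$-angulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show, for every $n\geq 4$, that every small algebraic triangulated category
  embeds fully faithfully in one which has an $(n-2)$-cluster tilting subcategory
  closed under $\Sigma^{n-2}$. This $n$-angulated subcategory can be made to
  contain any prescribed objects whose graded morphisms lie in degrees divisible
  by $n-2$. The same holds for stable $\infty$-categories that are linear over a
  commutative ring spectrum with homotopy in those degrees, but it fails for
  finite spectra. As a consequence, the $n$-fold Toda brackets of such objects
  are always Toda brackets of an $n$-angulated category. Finally, we construct
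  for every $n\geq 4$ an $n$-angulated category which is topological but not
  algebraic.
\end{abstract}

\maketitle

\section{Introduction}

Geiss, Keller and Oppermann \cite{GKO} defined $n$-angulated categories in order
to describe the $(n-2)$-cluster tilting subcategories of triangulated categories
that are closed under $\Sigma^{n-2}$. For $n=3$ examples are plentiful, since
every dg algebra and every ring spectrum generates a triangulated category. For
$n>3$ no such construction has been available. The known examples come from
special situations, such as higher representation-finite algebras \cite{GKO},
certain local rings \cite{BJT}, periodic algebras \cite{Lin} and composites of
given angulations \cite{DM}. Under finiteness assumptions this scarcity is real:
Jasso and Muro \cite{JM} showed that the algebraic examples with an additive
generator over a perfect field are classified by twisted periodic algebras.
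Ladkani \cite{Lad} realized every basic finite dimensional algebra over an
algebraically closed field as the endomorphism algebra of a $d$-cluster tilting
object for $d>2$. His objects need not be stable under $\Sigma^d$, however, and
so they do not give $n$-angulations.

Toda brackets suggest that there should be many more examples. Call a class of
objects $(n-2)$-sparse if the graded morphisms between them lie in degrees
divisible by $n-2$. Sagave \cite{Sag} showed that $n$-fold Toda brackets of such
objects behave much like ordinary triple brackets. Frankland, Martensen and
Thaule \cite{FMT} introduced Toda brackets in $n$-angulated categories, showed
that they determine the $n$-angulation, and identified them with $n$-fold Toda
brackets in the cluster tilting case. Cluster tilting subcategories are very
special among sparse classes, so one may ask which sparse classes, together with
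their brackets, occur inside an $n$-angulated category. A related question goes
back to Bergh, Jasso and Thaule \cite{BJT}. They found non-algebraic
$n$-angulated categories for odd $n$, and noted that there was no notion of
topological $n$-angulated category to compare them with. For $n=3$ the stable
homotopy category is topological and not algebraic \cite{Sch}. As far as we know,
no example of this kind has been given for any $n>3$.

\subsection*{Organization and main results}
The aim of this paper is to show that, in the algebraic setting and in a large
part of the topological one, sparseness is the \emph{only} condition for objects
to lie in a cluster tilting $n$-angulated category.

In Section~\ref{sec:prelim}, we recall cluster tilting subcategories and define
topological $n$-angulated categories. Section~\ref{sec:one} contains the main
construction. It enlarges a stable $\infty$-category and a sparse subcategory so
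that one given object acquires a finite resolution
(Proposition~\ref{prop:step}).

In Section~\ref{sec:embedding}, we deduce the embedding theorem
(Theorem~\ref{thm:main}). If $\C$ is linear over an $(n-2)$-sparse commutative
ring spectrum, then every $(n-2)$-sparse class in $\C$ lies in an $n$-angulated
cluster tilting subcategory of a category containing $\C$ as a full subcategory.
This applies to all small algebraic triangulated categories and all $n$
(Corollary~\ref{cor:alg}). It also gives a converse to the comparison theorem of
\cite{FMT} (Corollary~\ref{cor:toda}). The categories obtained are not canonical
and we make no claim of Hom-finiteness. Section~\ref{sec:examples} gives
examples, among them a $4$-angulated category containing complex cobordism, and
shows that the hypothesis on the base cannot be dropped
(Proposition~\ref{prop:sphere}).

In Section~\ref{sec:module}, we construct a module whose realizability separates
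a certain ring spectrum from all dg rings with the same homotopy. Finally, in
Section~\ref{sec:topological}, we combine this module with the embedding theorem
to show that topological $n$-angulated categories which are not algebraic exist
for every $n\geq4$ (Theorem~\ref{thm:top}).

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq 4$ and $d=n-2$.

\subsection*{Cluster tilting subcategories}

\begin{definition}
  Let $\T$ be a triangulated category. A class $\PP$ of objects is
  \textbf{$d$-sparse} if $\T(\Sigma^tQ,Q')=0$ for all $Q,Q'\in\PP$ and all $t$
  not divisible by $d$. A full subcategory $\U$ is \textbf{$d\Z$-cluster tilting}
  if it is functorially finite, $\Sigma^d\U=\U$, and
  \[
    \U=\{X\mid \T(X,\Sigma^i\U)=0 \text{ for } 0<i<d\}
      =\{X\mid \T(\U,\Sigma^iX)=0 \text{ for } 0<i<d\}.
  \]
\end{definition}

A $d\Z$-cluster tilting subcategory is $d$-sparse. By \cite[Theorem~1]{GKO} it
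carries a standard $n$-angulation with suspension $\Sigma^d$.

A \textbf{$\PP$-filtration} of an object $X$ is a sequence
$0=X_{-1}\to X_0\to\dots\to X_{d-1}=X$ in which the cone of $X_{j-1}\to X_j$ lies
in $\Sigma^j\PP$. The next criterion is well known, cf.\ \cite[Theorem~3.1]{IY}.
We include the proof because we make no finiteness assumptions.

\begin{lemma}\label{lem:criterion}
  Let $\U\subseteq\T$ be $d$-sparse and closed under finite sums, summands and
  $\Sigma^{\pm d}$. Then $\U$ is $d\Z$-cluster tilting if and only if every object
  of $\T$ has a $\U$-filtration.
\end{lemma}

\begin{proof}
  Suppose that filtrations exist. The cone $X'$ of $X_0\to X$ is an iterated
  extension of objects of $\Sigma^i\U$ with $0<i<d$. Hence $\T(\U,X')=0$ and
  $X_0\to X$ is a right approximation. If $\T(X,\Sigma^i\U)=0$ for $0<i<d$, then
  $X\to X'$ is zero and $X$ is a summand of $X_0$. The dual statements follow
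  from the last step of a filtration of $\Sigma^{d-1}X$.

  Conversely, put $X^0=X$ and let $X^{j+1}$ be the cone of a right
  $\Sigma^j\U$-approximation of $X^j$, for $0\leq j\leq d-2$. By induction
  $\T(\Sigma^i\U,X^{j+1})=0$ for $0\leq i\leq j$, so $X^{d-1}\in\Sigma^{d-1}\U$.
  The octahedral axiom turns this tower into a filtration.
\end{proof}

\begin{definition}
  An $n$-angulated category is \textbf{topological} if it is equivalent to a
  $d\Z$-cluster tilting subcategory of the homotopy category $h\C$ of a stable
  $\infty$-category $\C$, with its standard $n$-angulation.
\end{definition}

An $n$-angulated category is \textbf{algebraic} if it is equivalent to the stable
category of a Frobenius $d$-exact category \cite{J}. Every $d\Z$-cluster tilting
subcategory of an algebraic triangulated category is algebraic \cite[\S5]{J}.
Conversely, Kvamme \cite{Kv} proved that every weakly idempotent complete
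algebraic $n$-angulated category is of this form. Cluster tilting subcategories
are always weakly idempotent complete.

\subsection*{Linear categories and weights}
We use the language of \cite{HA}. A ring spectrum is $d$-sparse if its homotopy is
concentrated in degrees divisible by $d$. Fix a $d$-sparse $\mathbb E_\infty$-ring
$B$, for instance an ordinary commutative ring. A \textbf{$B$-linear category} is
a small idempotent complete stable $\infty$-category with an action of $\Perf(B)$
that is exact in each variable. Its mapping spectra $\hom(X,Y)$ are $B$-modules.
For $B=\Z$ these are the dg categories up to Morita equivalence \cite{Co}.

A spectrum has \textbf{weights in} $J\subseteq\Z$ if its homotopy is concentrated
in degrees congruent modulo $d$ to elements of $J$. If $J=\{j\}$ we say that it
has \textbf{weight} $j$. These conditions are preserved by extensions, sums,
products and filtered colimits.

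A \textbf{sparse pair} $(\C,\PP)$ is a $B$-linear category $\C$ together with a
$d$-sparse full subcategory $\PP$ closed under finite sums, summands and
$\Sigma^{\pm d}$. Every $d$-sparse class generates such a subcategory. An
\textbf{enlargement} of $(\C,\PP)$ is a sparse pair $(\C',\PP')$ together with a
fully faithful $B$-linear exact functor $\C\to\C'$ taking $\PP$ into $\PP'$.

\section{Resolving one object}\label{sec:one}

Fix a sparse pair $(\C,\PP)$ and an object $K\in\C$. We will construct an
enlargement $(\C',\PP')$ in which $K$ has a $\PP'$-filtration. It is easy to
control the maps from the new objects to $\PP$, or the maps from $\PP$ to the new
objects. The difficulty is to do both, and to control the maps among the new
objects as well.

\begin{remark}
  The idea is visible when $d=2$ and $\PP=0$. Choose a $B$-algebra $F$ with even
  homotopy, for instance a free one, and an algebra map $F\to\hom(K,K)$ which is
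  surjective in even degrees. Adjoin an object $Y$ with endomorphism ring $F$
  and a map $Y\to K$, in such a way that $\hom(X,Y)=0$ and
  $\hom(Y,X)=\hom(K,X)$ for $X\in\C$. Let $Y'$ be the fiber of $Y\to K$. Three of
  the four mapping spectra among $Y$ and $Y'$ are $F$, and the fourth is the
  fiber of $F\to\hom(K,K)$. All four are even.

  In general $F$ will be a filtered algebra built by attaching cells. Gluing
  along the shifts of a filtered algebra is modeled on the Auslander algebras
  used by Kuznetsov and Lunts \cite{KL}.
\end{remark}

For a sequence $X_0\to X_1\to\cdots$ we put $X_j=0$ for $j<0$ and
$\gr_jX=X_j/X_{j-1}$. We begin with the maps to $\PP$.

\begin{lemma}\label{lem:cores}
  After passing to an enlargement, there is a sequence
  $L_0\to\dots\to L_{d-1}=K$ in $\C$ such that $\gr_jL\in\Sigma^j\PP$ for
  $j\geq1$, and $\hom(L_0,Q)$ has weight $0$ for all $Q\in\PP$.
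\end{lemma}

\begin{proof}
  We work in $\Pro(\C)$, where $\hom(\prod Q_\alpha,Q)=\bigoplus\hom(Q_\alpha,Q)$
  for objects $Q_\alpha,Q$ of $\C$. Suppose that $j\geq1$ and that $\hom(L_j,Q)$
  has weights in $\{-j,\dots,0\}$ for all $Q\in\PP$. For $j=d-1$ this is no
  condition. Let $\Pi_j$ be the product of the targets of all homotopy classes
  $L_j\to\Sigma^jQ$ with $Q\in\PP$, and put $L_{j-1}=\fib(L_j\to\Pi_j)$. In the
  cofiber sequence
  \[
    \hom(\Pi_j,Q)\to\hom(L_j,Q)\to\hom(L_{j-1},Q)
  \]
  the first term has weight $-j$, and the first map is surjective in degrees
  congruent to $-j$. So the last term has weights in $\{-j+1,\dots,0\}$.

  Now adjoin the objects $\Sigma^{-j}\Pi_j$ to $\PP$, and pass to the thick
  subcategory which they generate together with $\C$. They are products of
  objects of $\PP$, so the larger class is still $d$-sparse and the statement
  about $L_0$ holds for it.
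\end{proof}

We fix such a sequence $L$. Note that $\hom(\gr_iL,Q)$ has weight $-i$ for all
$0\leq i\leq d-1$ and $Q\in\PP$.

\subsection*{Gluing data}
Put $m=d-2$. For a stable $\infty$-category $\mathcal X$, let $\Fil(\mathcal X)$
be the $\infty$-category of sequences $X_0\to\dots\to X_m$. We regard $L$ as an
object of $\Fil(\C)$ by forgetting $K$, and objects of $\mathcal X$ as constant
sequences. For $s\geq0$ we write $X(s)_j=X_{j-s}$. The Day convolution
\[
  (X\otimes Y)_j=\operatorname*{colim}_{a+b\leq j}X_a\otimes_BY_b
\]
only involves levels at most $j$. It therefore makes $\V=\Fil(\Mod_B)$ a
presentably symmetric monoidal $\infty$-category, acting on $\Fil(\Ind\C)$. We
have $\gr_j(X\otimes Y)=\bigoplus_{a+b=j}\gr_aX\otimes_B\gr_bY$.

Call $V\in\V$ \textbf{flat} if each $\gr_jV$ has weight $j$ and $\pi_*\gr_jV$ is
flat over $\pi_*B$. Call $A\in\Fil(\Ind\C)$ \textbf{good} if $\hom(Q,\gr_jA)$ has
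weight $j$ for all $j$ and all $Q\in\PP\cup\{L_0\}$. Both classes are closed under
sums, extensions and filtered colimits. Tensoring with a flat object preserves
both classes, because $\hom(Q,-)$ commutes with $B$-linear tensors for $Q\in\C$.
If $t\equiv s\pmod d$, then $\Sigma^tB(s)$ is flat, and $\Sigma^tQ(s)$ is good for
$Q\in\PP$.

\begin{definition}\label{def:datum}
  A \textbf{gluing datum} $(F,D,\beta)$ consists of a flat $\mathbb E_1$-algebra
  $F$ in $\V$, a left $F$-module $D$ in $\Fil(\Ind\C)$, and a map
  $\beta\colon L\to D$ in $\Fil(\Ind\C)$ whose fiber $A$ is good. We associate to
  it the following objects.
  \begin{itemize}
  \item $W=K/A_m$. Equivalently, $W$ is the pushout of $K\leftarrow L_m\to D_m$,
    so that $W/D_m=\gr_{d-1}L$.
  \item $G\in\V$ is the value at $D$ of the right adjoint of $-\otimes L$. Thus
    $G_s=\hom(L(s),D)$ and $G_m=\hom(L_0,D_m)$. The composite
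    $F\otimes L\to F\otimes D\to D$ defines a map $F\to G$.
  \item $Z$ is the cofiber of $F_m\to G_m\to\hom(L_0,W)$.
  \end{itemize}
  The datum is \textbf{complete} if
  \begin{enumerate}
  \item[(a)] $\hom(Q,W)$ has weight $d-1$ for all $Q\in\PP$, and
  \item[(b)] $Z$ has weight $d-1$.
  \end{enumerate}
\end{definition}

A morphism of gluing data is an algebra map together with a compatible module map
under $L$. The triple $(B,L,1_L)$ is a gluing datum. A sequential colimit of
gluing data is a gluing datum, and $\hom(Q,W)$ and $Z$ commute with such colimits.

\begin{lemma}\label{lem:killa}
  Every gluing datum maps to one that satisfies \textup{(a)}.
\end{lemma}

\begin{proof}
  Let $x\colon\Sigma^tQ\to W$, where $Q\in\PP$ and $t\equiv s$ with
  $0\leq s\leq m$. The cofiber of $D_s=L_s/A_s\to K/A_m$ is an extension of
  $K/L_s$ and $\Sigma(A_m/A_s)$. Applying $\hom(Q,-)$ to it gives weights in
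  $\{s+1,\dots,d-1\}$. So $x$ lifts to $D_s$, that is, to a map
  $\Sigma^tQ(s)\to D$.

  Choose a lift for every such $x$, and let $D'$ be the cofiber of the resulting
  $F$-module map $\bigoplus F\otimes\Sigma^tQ(s)\to D$. The fiber of $L\to D'$ is
  an extension of $A$ and this sum, so it is good. In the new datum every $x$
  becomes zero. Repeat countably often and take the colimit.
\end{proof}

\begin{lemma}\label{lem:lift}
  Suppose that $(F,D,\beta)$ satisfies \textup{(a)}. If $0\leq s\leq m$ and
  $t\equiv s\pmod d$, then $\pi_t(G/F)_s\to\pi_tZ$ is surjective.
\end{lemma}

\begin{proof}
  We claim that $\gr_rG$ has weights in $\{r,r+1\}$ for $1\leq r\leq m$. The
  cofiber of $L(r)\to L(r-1)$ has the value $\gr_iL$ in level $i+r-1$, and it is
  an iterated extension of sequences concentrated in a single level. If $X[a]$ is
  the sequence with $X$ in level $a$ and zero elsewhere, then $\hom(X[a],D)$ is
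  $\Sigma^{-1}\hom(X,\gr_{a+1}D)$ for $a<m$, and is $\hom(X,D_m)$ for $a=m$. Hence
  $\gr_rG$ is an iterated extension of the spectra
  \[
    \hom(\gr_iL,\gr_{i+r}D)\quad(0\leq i\leq m-r)
    \qquad\text{and}\qquad
    \Sigma\hom(\gr_{m-r+1}L,D_m).
  \]
  The object $\gr_iL$ is $L_0$ or lies in $\Sigma^i\PP$. The object $\gr_{i+r}D$
  is an extension of $\gr_{i+r}L\in\Sigma^{i+r}\PP$ and $\Sigma\gr_{i+r}A$. So the
  spectra of the first kind have weights in $\{r,r+1\}$. Next, $D_m$ is an
  extension of $\Sigma^{-1}\gr_{d-1}L$ and $W$. By (a), $\hom(Q,D_m)$ has weights
  in $\{m,m+1\}$ for $Q\in\PP$. Since $\gr_{m-r+1}L\in\Sigma^{m-r+1}\PP$, the last
  spectrum also has weights in $\{r,r+1\}$. This proves the claim.

  As $F$ is flat, $\gr_r(G/F)$ has weights in $\{r,r+1\}$ as well. The cofiber of
  $(G/F)_s\to Z$ is an iterated extension of the $\gr_r(G/F)$ with $s<r\leq m$ and
  of $\hom(L_0,\gr_{d-1}L)$. It therefore has weights in $\{s+1,\dots,d-1\}$, and
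  its homotopy vanishes in degree $t$.
\end{proof}

\begin{lemma}\label{lem:killb}
  Suppose that $(F,D,\beta)$ satisfies \textup{(a)}. Then there is a morphism to a
  gluing datum $(F',D',\beta')$ such that $\pi_tZ\to\pi_tZ'$ is zero for all
  $t\not\equiv d-1\pmod d$.
\end{lemma}

\begin{proof}
  Lift all the classes in question by Lemma~\ref{lem:lift}. The lifts form a map
  $x\colon V\to G/F$, where $V$ is a sum of objects $\Sigma^tB(s)$ with
  $t\equiv s$. In particular $V$ is flat. The map $x$ amounts to a map
  $\alpha\colon\Sigma^{-1}V\to F$ together with a nullhomotopy $h_1$ of
  \[
    \Sigma^{-1}V\otimes L\xrightarrow{\ \alpha\otimes\beta\ }F\otimes D\longrightarrow D.
  \]
  Let $F'$ be obtained from $F$ by attaching $\mathbb E_1$-cells along $\alpha$.
  That is, $F'$ is the pushout of algebras $F\leftarrow T(\Sigma^{-1}V)\to B$,
  where $T$ denotes the tensor algebra. The nullhomotopy of $\alpha$ in $F'$ gives
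  a second nullhomotopy $h_2$ of the composite
  $\Sigma^{-1}V\otimes L\to D\to F'\otimes_FD$. The difference of $h_2$ and $h_1$
  is a map $\psi\colon V\otimes L\to F'\otimes_FD$. Extend it $F'$-linearly and
  put
  \[
    D'=\cofib\bigl(F'\otimes V\otimes L\to F'\otimes_FD\bigr).
  \]
  Let $\beta'$ be the composite $L\to D\to D'$. The image of $x$ in $G'/F'$ lifts
  to a map $V\to G'$ which is adjoint, up to sign, to the image of $\psi$ in $D'$.
  That image is null, so all the classes die in $Z'$.

  It remains to see that $F'$ is flat and $A'=\fib\beta'$ is good. For this we
  filter by word length. Carry out the construction with an additional increasing
  $\N$-indexed filtration, in which $F$, $D$ and $L$ start in filtration $0$ and
  $V$ starts in filtration $1$. Passing to the colimit and passing to the
  associated graded are both symmetric monoidal and preserve colimits. The
  colimit recovers $F'$ and $D'$.

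  In the associated graded, $F$ and $D$ have degree $0$ and $V$ has degree $1$.
  So $\alpha$ and $h_1$ become trivial, and $F'$ becomes the coproduct
  \[
    F\amalg T(V)=\bigoplus_{k\geq0}(F\otimes V)^{\otimes k}\otimes F.
  \]
  Thus $F'$ is flat. The map $\psi$ becomes, up to sign, the tensor product of the
  inclusion of the generators $V$ with $\beta$. Hence the map defining $D'$
  becomes
  \[
    \pm1\otimes\beta\colon\bigoplus_{k\geq1}(F\otimes V)^{\otimes k}\otimes L
    \longrightarrow\bigoplus_{k\geq0}(F\otimes V)^{\otimes k}\otimes D.
  \]
  It follows that $A'/A=\Sigma^{-1}(D'/D)$ has an exhaustive filtration with
  quotients $(F\otimes V)^{\otimes k}\otimes A$ for $k\geq1$. These are good, so
  $A'$ is good.
\end{proof}

\begin{corollary}\label{cor:complete}
  There exists a complete gluing datum.
\end{corollary}

\begin{proof}
  Start with $(B,L,1_L)$, apply Lemmas~\ref{lem:killa} and~\ref{lem:killb}
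  alternately, and take the colimit. Condition (a) holds at cofinally many stages.
  Every class violating (b) is killed at a later stage.
\end{proof}

\subsection*{The glued category}

\begin{proposition}\label{prop:step}
  For every sparse pair $(\C,\PP)$ and every $K\in\C$, there is an enlargement
  $(\C',\PP')$ in which $K$ has a $\PP'$-filtration.
\end{proposition}

\begin{proof}
  Choose $L$ as in Lemma~\ref{lem:cores}, and a complete gluing datum
  $(F,D,\beta)$.

  \textbf{Construction.} For a right $F$-module $E$ in $\V$, put
  $\Phi E=(E\otimes_FD)_m\in\Ind\C$. Let $\G$ be the $\infty$-category of triples
  $(X,E,\gamma)$ with $X\in\Ind\C$ and $\gamma\colon X\to\Phi E$. Since $\Phi$ is
  exact and $B$-linear, $\G$ is stable and has an action of $\Perf(B)$. Its
  mapping spectra are the pullbacks
  \begin{equation}\label{eq:pullback}
    \hom\bigl((X,E,\gamma),(X',E',\gamma')\bigr)
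    =\hom(X,X')\times_{\hom(X,\Phi E')}\hom(E,E').
  \end{equation}
  In particular there are fiber sequences
  \begin{equation}\label{eq:fiber}
    \hom(X,\fib\gamma')\to\hom\bigl((X,E,\gamma),(X',E',\gamma')\bigr)\to\hom(E,E'),
  \end{equation}
  and $X\mapsto(X,0,0)$ embeds $\C$ fully faithfully in $\G$.

  The modules $E_j=F(m-j)$, for $0\leq j\leq m$, form a sequence which $\Phi$ takes
  to the sequence $D$. Put $E_{d-1}=0$ and
  \[
    Y_j=(L_j,E_j,\beta_j)\quad(0\leq j\leq m),\qquad Y_{d-1}=(K,0,0).
  \]
  This gives a sequence $Y_0\to\dots\to Y_{d-1}=K$. We will show that $\PP$ and
  the objects $\Sigma^{-j}\gr_jY$ together form a $d$-sparse class. We can then
  let $\PP'$ be generated by this class, and let $\C'$ be the thick subcategory of
  $\G$ generated by $\C$ and $\PP'$.

  \textbf{Maps to and from $\PP$.} Put $A_{d-1}=K$, so that $\gr_{d-1}A=W$. For
  every $0\leq j\leq d-1$, the structure map of $\gr_jY$ has fiber $\gr_jA$. Let
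  $Q\in\PP$. By \eqref{eq:fiber},
  \[
    \hom(Q,\gr_jY)=\hom(Q,\gr_jA)\qquad\text{and}\qquad
    \hom(\gr_iY,Q)=\hom(\gr_iL,Q).
  \]
  The first has weight $j$, by goodness of $A$ and by (a). The second has weight
  $-i$.

  \textbf{Maps among the new objects.} We must show that $\hom(\gr_iY,\gr_jY)$ has
  weight $j-i$. Suppose first that $(i,j)\neq(0,d-1)$. By \eqref{eq:fiber} it is
  enough to check this for $\hom(\gr_iL,\gr_jA)$ and $\hom(\gr_iE,\gr_jE)$, where
  $\gr_jE=E_j/E_{j-1}$. For the former it follows again from goodness and (a).

  For the latter, we have $\hom(E_i,E_j)=F_{j-i}$ for $0\leq i,j\leq m$. So
  $\hom(E_0,\gr_jE)=\gr_jF$ has weight $j$ for $j\leq m$. For $1\leq i\leq d-1$ we
  get
  \[
    \hom(\gr_iE,E_j)=\Sigma^{-1}\gr_{j-i+1}F\qquad(0\leq j\leq m),
  \]
  and this spectrum vanishes for $j=-1$ and $j=d-1$. In every case it has weight
  $j-i$. Therefore $\hom(\gr_iE,\gr_jE)$, which is an extension of
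  $\hom(\gr_iE,E_j)$ and $\Sigma\hom(\gr_iE,E_{j-1})$, has weight $j-i$.

  Finally, $\hom(Y_0,\gr_{d-1}Y)$ is the cofiber of
  \[
    \hom(Y_0,Y_m)=\hom(L_0,L_m)\times_{G_m}F_m\longrightarrow\hom(L_0,K),
  \]
  by \eqref{eq:pullback}. Dividing source and target by $\hom(L_0,A_m)$ turns
  this into the map $F_m\to\hom(L_0,W)$ of Definition~\ref{def:datum}. So the
  cofiber is $Z$, which has weight $d-1$ by (b).
\end{proof}

\section{The embedding theorem}\label{sec:embedding}

The main theorem follows by resolving all objects in turn.

\begin{theorem}\label{thm:main}
  Let $n\geq4$ and $d=n-2$, and let $B$ be a $d$-sparse $\mathbb E_\infty$-ring.
  Let $\C$ be a $B$-linear category and $\PP$ a $d$-sparse class of objects of
  $\C$. Then there exist a $B$-linear category $\C'$, a fully faithful $B$-linear
  exact functor $\C\to\C'$, and a $d\Z$-cluster tilting subcategory
  $\U\subseteq h\C'$ which contains $\PP$.
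\end{theorem}

\begin{proof}
  We may assume that $(\C,\PP)$ is a sparse pair. A filtered colimit along fully
  faithful functors does not change mapping spectra, so a colimit of a chain of
  enlargements is an enlargement. Well-order the objects of $\C$ and apply
  Proposition~\ref{prop:step} to each of them, taking colimits at limit ordinals.
  This gives an enlargement $(\C^1,\PP^1)$ in which every object of $\C$ has a
  $\PP^1$-filtration. Repeat to get enlargements $(\C^k,\PP^k)$ for all $k\geq 1$,
  and let $(\C',\U)$ be their colimit. Every object of $\C'$ comes from some
  $\C^k$, so it has a $\U$-filtration. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{corollary}\label{cor:alg}
  Let $\T$ be an essentially small algebraic triangulated category and $\PP$ a
  class of objects of $\T$. The following are equivalent.
  \begin{enumerate}
  \item $\PP$ is $d$-sparse.
  \item $\T$ is a full triangulated subcategory of an algebraic triangulated
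    category which has a $d\Z$-cluster tilting subcategory containing $\PP$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Clearly (2) implies (1). For the converse, $\T$ is a full triangulated
  subcategory of the perfect derived category of a small dg category
  \cite[\S3.6]{Ke}. Apply Theorem~\ref{thm:main} with $B=\Z$.
\end{proof}

Let $f_1,\dots,f_n$ be composable morphisms with $f_{i+1}f_i=0$, and write
$\toda{f_n,\dots,f_1}_{\mathrm{SS}}$ for their $n$-fold Toda bracket in a
triangulated category, in the sense of Shipley and Sagave. Suppose that the $f_i$
lie in a $d\Z$-cluster tilting subcategory $\U$. By \cite[Theorem~9.3]{FMT}, their
Toda bracket in the $n$-angulated category $\U$ is
\begin{equation}\label{eq:toda}
  \toda{f_n,\dots,f_1}=(-1)^{(n-2)(n-3)/2}\,\toda{f_n,\dots,f_1}_{\mathrm{SS}}.
\end{equation}
We can now say that every sparse system of $n$-fold brackets over $B$ arises in
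this way.

\begin{corollary}\label{cor:toda}
  Let $(\C,\PP)$ be a sparse pair. Then $h\PP$ is a full subcategory of a
  topological $n$-angulated category $\U$ with suspension $\Sigma^d$, in such a way
  that \eqref{eq:toda} holds for all sequences as above in $\PP$, with the right
  side computed in $h\C$. If $B$ is an ordinary ring, then $\U$ is algebraic.
\end{corollary}

\begin{proof}
  Take $\U\subseteq h\C'$ as in Theorem~\ref{thm:main}. The $n$-fold bracket is
  defined by iterated cones on the given objects, so it is the same in $h\C$ and
  in $h\C'$.
\end{proof}

\begin{remark}
  Sparse classes stay sparse under full embeddings, so the construction can be
  interleaved for different values of $d$. Thus every essentially small algebraic
  triangulated category embeds in a single one that has a $d\Z$-cluster tilting
  subcategory for every $d$.
\end{remark}

\section{Examples}\label{sec:examples}

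\begin{example}
  Let $R$ be a dg ring with homology in degrees divisible by $d$, for instance an
  ordinary ring. Apply Corollary~\ref{cor:toda} to $R\in\Perf(R)$. We obtain an
  object of an algebraic $n$-angulated category whose graded endomorphism ring is
  $H_*R$. By \cite[Corollary~9.5]{FMT}, when $R$ is an algebra over a field, its
  Toda brackets are the $n$-fold Massey products of $R$ up to sign.
\end{example}

\begin{example}
  For $n=4$ we may take $B=MU$. So every $MU$-algebra with even homotopy is the
  endomorphism spectrum of an object in a topological $4$-angulated category. This
  includes $MU$ itself. The same holds over $ku$, $KU$ and the Morava
  $E$-theories.
\end{example}

\begin{example}\label{ex:ell}
  Let $p$ be an odd prime and $\ell$ the connective $p$-local Adams summand. It is
  an $\mathbb E_\infty$-ring \cite{BR} with $\pi_*\ell=\Z_{(p)}[v]$ and
  $|v|=2p-2$. Theorem~\ref{thm:main} applies to $\ell$-linear categories whenever
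  $d$ divides $2p-2$.
\end{example}

The sphere spectrum $\Sph$ cannot serve as the base.

\begin{proposition}\label{prop:sphere}
  Let $\C$ be a stable $\infty$-category such that $h\C$ has a $d\Z$-cluster
  tilting subcategory $\U$. If $x_1,\dots,x_d\in\pi_*\Sph$ have degrees not
  divisible by $d$, then $x_1\cdots x_d$ acts as zero on every object of $\C$. In
  particular, there is no fully faithful exact functor from finite spectra to
  $\C$.
\end{proposition}

\begin{proof}
  Each $x_i$ acts as zero on $\Sigma^j\U$ for degree reasons. Let
  $X'\to X\to X''$ be a cofiber sequence, and suppose that $x$ acts as zero on
  $X'$ and $y$ acts as zero on $X''$. The action of $x$ on $X$ factors through a
  shift of $X''$, so $yx$ acts as zero on $X$ by naturality. The first claim
  follows by induction along a $\U$-filtration.

  For $d=2$ the second claim follows from $\eta^2\neq0$. For $d\geq3$, choose a
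  prime $p\equiv1\pmod d$. The class $\beta_1$ has degree
  $2p^2-2p-2\equiv-2\pmod d$, and $\beta_1^d\neq0$ because $d<p$; see
  \cite[\S4.4]{Ra}.
\end{proof}

\section{A module that cannot be realized}\label{sec:module}

Let $p$ be an odd prime, $q=2p-2$, $r=6(2p-1)$ and
$\Lambda=\Z_{(p)}[y_1,\dots,y_r]$. In this section $R$ denotes a connective
$\mathbb E_1$-ring with $\pi_0R=\Lambda$, with $\pi_jR=0$ for $0<j<q$, and with a
bimodule isomorphism $\Lambda\cong\pi_qR$. We write $v$ for the image of $1$.
Modules are right modules.

\subsection*{The obstruction}
We say that an $R$-module $X$ \textbf{realizes} a $\Lambda$-module $M$
\textbf{through degree $q$} if $\pi_0X\cong M$, $\pi_jX=0$ for all other $j<q$,
and $v\colon\pi_0X\to\pi_qX$ is bijective.

For a connective $R$-module $X$, put $\overline X=X\otimes_R\Lambda$. The fiber of
$X\to\overline X$ is $X\otimes_R\tau_{\geq q}R$. So $\pi_jX\cong\pi_j\overline X$
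for $j<q$, and there is a natural exact sequence
\begin{equation}\label{eq:les}
  \pi_{q+1}X\to\pi_{q+1}\overline X\xrightarrow{\ \partial\ }\pi_0X
  \xrightarrow{\ v\ }\pi_qX\to\pi_q\overline X\to0.
\end{equation}
In particular, the first two homotopy groups of the bimodule
$\Lambda\otimes_R\Lambda$ are copies of $\Lambda$ in degrees $0$ and $q+1$. Their
$k$-invariant is a map $\theta(R)\colon\Lambda\to\Sigma^{q+2}\Lambda$ of bimodule
spectra. For a $\Lambda$-module $M$, the class
\[
  \theta(R)_M=M\otimes_\Lambda\theta(R)\in\Ext^{q+2}_\Lambda(M,M)
\]
is the first $k$-invariant of $\overline M$. This is a form of Sagave's universal
Toda bracket, and the next lemma is a version of the realizability obstruction of
\cite{BKS,Sag}.

\begin{lemma}\label{lem:obstruction}
  Let $M$ be a finitely generated $\Lambda$-module. If some $R$-module realizes
  $M$ through degree $q$, then $\theta(R)_M=0$. If $\theta(R)_M=0$, then some
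  finite cell $R$-module realizes $M$ through degree $q$.
\end{lemma}

\begin{proof}
  Suppose that $X$ realizes $M$. By \eqref{eq:les}, $\pi_j\overline X=0$ for
  $0<j\leq q$, and $\partial=0$. For $M$ itself $\partial$ is bijective. So
  $\overline X\to\overline M$ is bijective on $\pi_0$ and zero on $\pi_{q+1}$, and
  $\theta(R)_M=0$ by naturality of $k$-invariants.

  If $\theta(R)_M=0$, there is a $\Lambda$-linear map
  $\overline M\to\Sigma^{q+1}M$ which is bijective on $\pi_{q+1}$. Let $X$ be the
  fiber of the adjoint $R$-linear map $M\to\Sigma^{q+1}M$. Then
  $\overline M\to\Sigma^{q+1}\overline M$ is bijective on $\pi_{q+1}$. Hence
  $\pi_q\overline X=0$ and $\pi_{q+1}\overline X\to\pi_{q+1}\overline M$ is zero.
  By \eqref{eq:les}, $X$ realizes $M$. As $\Lambda$ is noetherian, finitely many
  cells of dimension at most $q+1$ suffice to build a module with a map to $X$
  that is bijective on $\pi_j$ for $j\leq q$.
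\end{proof}

\subsection*{Natural operations}
Write $k=\F_p$. We use B\"okstedt's calculation, for which see \cite{KN}: the ring
$\THH_*(k)$ is $k[\mu]$ with $|\mu|=2$, while $\THH_{2i-1}(\Z)=\Z/i$ and
$\THH_{2i}(\Z)=0$ for $i>0$.

The group $\THH^j(k)=\pi_{-j}\hom_{k\otimes_{\Sph}k}(k,k)$ is dual to $\THH_j(k)$.
Its elements are natural transformations $1\to\Sigma^j$ of functors on $\Mod_k$.
Let $\gamma_j\in\THH^{2j}(k)$ be dual to $\mu^j$. A module $M$ over a polynomial
ring $k[y_1,\dots,y_a]$ is a diagram in $\Mod_k$ indexed by the monoid $\N^a$. So
we get classes $\gamma_j(M)\in\Ext^{2j}_{k[y]}(M,M)$. For modules $M$ and $M'$ in
disjoint sets of variables there is a Cartan formula
\begin{equation}\label{eq:cartan}
  \gamma_j(M\otimes_kM')=\sum_{a+b=j}\gamma_a(M)\otimes\gamma_b(M').
\end{equation}
To see this, regard $\mathbb A=k\otimes_{\Sph}k$ as an augmented commutative
$k$-algebra. The bifunctor $\otimes_k$ corresponds to the
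$\mathbb A\otimes_k\mathbb A$-module $k$, so its graded natural endomorphisms are
dual to $\THH_*(k)\otimes_k\THH_*(k)$. Applying an operation to the value of
$\otimes_k$ is restriction along the multiplication
$\mathbb A\otimes_k\mathbb A\to\mathbb A$. This is dual to the product of
$\THH_*(k)=\pi_*(k\otimes_{\mathbb A}k)$, which gives \eqref{eq:cartan}.

The $k$-invariant $\chi$ of the bimodule $k\otimes^{\mathrm L}_{\Z}k$ is a multiple
of $\gamma_1$. It fits in a triangle
$\Sigma M\to k\otimes^{\mathrm L}_\Z M\to M\xrightarrow{\chi}\Sigma^2M$, and by
adjunction we get an exact sequence
\begin{equation}\label{eq:change}
  \Ext^{j-2}_{k[y]}(M,M)\xrightarrow{\ -\circ\chi(M)\ }\Ext^j_{k[y]}(M,M)
  \longrightarrow\Ext^j_{\Z_{(p)}[y]}(M,M).
\end{equation}

The following algebra is due to Koblitz. It is a known example of an algebra that
does not lift modulo $p^2$; see \cite[\S3]{BO} and \cite{Bh}.

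\begin{lemma}\label{lem:koblitz}
  Let $\Gamma=k[y_1,\dots,y_6]/(y_1^p,\dots,y_6^p,\;y_1y_2+y_3y_4+y_5y_6)$,
  regarded as a module over $k[y_1,\dots,y_6]$. Then $\chi(\Gamma)\neq0$. In
  particular, $\chi$ is a nonzero multiple of $\gamma_1$.
\end{lemma}

\begin{proof}
  If $\chi(\Gamma)=0$, there is a retraction
  $k\otimes^{\mathrm L}_\Z\Gamma\to\Sigma\Gamma$. Its adjoint classifies an
  extension $0\to\Gamma\to\widetilde\Gamma\to\Gamma\to0$ of $\Z_{(p)}[y]$-modules
  in which multiplication by $p$ induces an isomorphism from the quotient to the
  submodule. So $\widetilde\Gamma$ is free over $\Z/p^2$ and
  $\widetilde\Gamma/p=\Gamma$. It is cyclic, hence a quotient ring of
  $\Z_{(p)}[y]$.

  Put $z_i=y_{2i-1}y_{2i}$. Each $y_j^p$ lies in $p\widetilde\Gamma$, so $z_i^p=0$.
  Also $z_1+z_2+z_3\in p\widetilde\Gamma$, so $(z_1+z_2+z_3)^p=0$. Thus the integer
  polynomial
  \[
    w=\bigl((z_1+z_2+z_3)^p-z_1^p-z_2^p-z_3^p\bigr)/p
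  \]
  satisfies $pw=0$ in $\widetilde\Gamma$, and so $w=0$ in $\Gamma$. Grade $\Gamma$
  by $\Z^3$, giving $y_{2i-1}$ and $y_{2i}$ the degrees $e_i$ and $-e_i$. The part
  of degree zero is
  \[
    k[z_1,z_2,z_3]/(z_1^p,z_2^p,z_3^p,z_1+z_2+z_3)=k[z_1,z_2]/(z_1^p,z_2^p).
  \]
  There $w=((z_1+z_2)^p-z_1^p-z_2^p)/p$, in which $z_1z_2^{p-1}$ has coefficient
  $1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:gamma}
  Let $M_0$ be the tensor product over $k$ of $2p-1$ copies of $\Gamma$, regarded
  as a $\Lambda$-module. Then $\gamma_p(M_0)$ has nonzero image in
  $\Ext^{2p}_\Lambda(M_0,M_0)$.
\end{lemma}

\begin{proof}
  Write $c=\gamma_1(\Gamma)\neq0$, and choose a linear form $\lambda$ on
  $\Ext^2_{k[y]}(\Gamma,\Gamma)$ with $\lambda(c)=1$. Define a linear map
  $\varphi\colon\Ext^*_{k[y]}(\Gamma,\Gamma)\to k[\varepsilon]/(\varepsilon^2)$ by
  $\varphi(x)=\lambda(xc)$ in degree $0$, by $\varphi(x)=\lambda(x)\varepsilon$ in
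  degree $2$, and by zero in the other degrees. Then $\varphi(1)=1$ and
  $\varphi(xc)=\varphi(x)\varepsilon$ for all $x$. By the K\"unneth formula, its
  tensor power is a linear map
  \[
    \varphi\colon\Ext^*_{k[y]}(M_0,M_0)\to
    k[\varepsilon_1,\dots,\varepsilon_{2p-1}]/(\varepsilon_1^2,\dots,\varepsilon_{2p-1}^2).
  \]
  Let $\sigma_j$ be the $j$th elementary symmetric polynomial in the
  $\varepsilon_i$. By \eqref{eq:cartan}, we have $\varphi(\gamma_p(M_0))=\sigma_p$
  and $\varphi(x\gamma_1(M_0))=\varphi(x)\sigma_1$ for all $x$. If the lemma
  failed, then \eqref{eq:change} would make $\sigma_p$ a multiple of $\sigma_1$.
  This is impossible, because
  \[
    \sigma_1\sigma_{p-1}=p\,\sigma_p=0\qquad\text{and}\qquad
    \sigma_p\sigma_{p-1}=\tbinom{2p-1}{p}\sigma_{2p-1}=\sigma_{2p-1}\neq0.\qedhere
  \]
\end{proof}

\begin{proposition}\label{prop:module}
  There is a finite $\Lambda$-module $M$ with the following two properties.
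  \begin{enumerate}
  \item If $R=\ell\otimes\Sph[\N^r]$, then no $R$-module realizes $M$ through
    degree $q$.
  \item If $R$ is a dg ring, then some finite cell $R$-module realizes $M$ through
    degree $q$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\phi\colon\Lambda\to\Lambda$ be given by $y_i\mapsto y_i^p$, and let
  $M=M_0\otimes_{\Lambda,\phi}\Lambda$. Note that $q+2=2p$. We apply
  Lemma~\ref{lem:obstruction} in both cases.

  \textbf{(1)} We have
  $\Lambda\otimes_R\Lambda=(\Z_{(p)}\otimes_\ell\Z_{(p)})\otimes\Sph[\N^r]$. So
  $\theta(R)_M$ is the value $\kappa(M)$, on the diagram $M$, of the natural
  transformation given by the first $k$-invariant
  \[
    \kappa\in\THH^{2p}(\Z;\Z_{(p)})=\Ext(\Z/p,\Z_{(p)})
  \]
  of the bimodule $\Z_{(p)}\otimes_\ell\Z_{(p)}$. The class $\kappa$ classifies
  $\tau_{\leq q}\ell$ as a square-zero extension of $\Z_{(p)}$; see \cite{DS} or
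  \cite[\S7.4.1]{HA}. It is nonzero, since the underlying spectrum has the nonzero
  $k$-invariant $\beta P^1$.

  The natural transformations of degree $2p$ of the restriction functor
  $\Mod_k\to\Mod_{\Z_{(p)}}$ form the group $\THH^{2p}(\Z;k)=\Ext(\Z/p,k)$. This
  group is generated by the image of $\kappa$. So the image of $\gamma_p$ is a
  multiple of the image of $\kappa$, and $\kappa(M_0)\neq0$ by
  Lemma~\ref{lem:gamma}. The map $\phi$ is induced by an endomorphism of $\N^r$,
  so restriction along $\phi$ commutes with $\kappa$. The restriction of $M$ is a
  sum of copies of $M_0$. Hence $\kappa(M)\neq0$.

  \textbf{(2)} We regard $R$ as a $\Z$-algebra in spectra \cite{Sh}. Then
  $\Lambda\otimes_R\Lambda$ is a module over $\Lambda\otimes_\Z\Lambda$, so
  $\theta(R)$ comes from the Hochschild cohomology $\HH^{2p}_\Z(\Lambda)$. The ring
  $\HH^*_\Z(\Lambda)$ is the exterior algebra over $\Lambda$ on the derivations
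  $\partial_i=\partial/\partial y_i$. Since $pM_0=0$ and
  $\partial_i\phi(\Lambda)\subseteq p\Lambda$, the operator $1\otimes\partial_i$
  is well defined on $M$. It satisfies the Leibniz rule, so it splits the
  self-extension of $M$ defined by $\partial_i$. The ring homomorphism
  $\HH^*_\Z(\Lambda)\to\Ext^*_\Lambda(M,M)$ therefore vanishes in positive
  degrees, and $\theta(R)_M=0$.
\end{proof}

\section{Topological versus algebraic}\label{sec:topological}

An equivalence between cluster tilting subcategories does not come with a functor
between the ambient triangulated categories. It does, however, allow us to
transport the homology of each object.

\begin{lemma}\label{lem:transfer}
  Let $\U\subseteq\T$ and $\U'\subseteq\T'$ be $d\Z$-cluster tilting, and let
  $\Psi\colon\U'\to\U$ be an additive equivalence. For every $X'\in\T'$ there are
  an object $X\in\T$ and isomorphisms
  \[
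    \T(\Sigma^j\Psi U,X)\cong\T'(\Sigma^jU,X')\qquad(0\leq j\leq d-1),
  \]
  natural in $U\in\U'$.
\end{lemma}

\begin{proof}
  Write $H_jX=\T(\Sigma^j-,X)|_{\U}$. Consider a sequence $X_0\to\dots\to X_a$ with
  $a\leq d-1$, whose successive cones are $\Sigma^jU_j$ with $U_j\in\U$. The
  connecting maps form a complex $U_a\to\dots\to U_0$. We claim that for
  $0\leq j\leq d-1$, the functor $H_jX_a$ is the $j$th homology of
  $\U(-,U_\bullet)$. This is clear for $a=0$. For $a\leq d-2$, the triangle
  $\Sigma^aU_{a+1}\to X_a\to X_{a+1}$ and sparseness give an exact sequence
  \[
    0\to H_{a+1}X_{a+1}\to\U(-,U_{a+1})\to H_aX_a\to H_aX_{a+1}\to0,
  \]
  and show that the other $H_j$ do not change. The claim follows by induction.

  In particular, $H_aX_a$ is the kernel of $\U(-,U_a)\to\U(-,U_{a-1})$. So any
  differential $U_{a+1}\to U_a$ that prolongs the complex lifts to a map
  $\Sigma^aU_{a+1}\to X_a$. Thus every complex $U_{d-1}\to\dots\to U_0$ in $\U$
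  comes from a $\U$-filtration of some object.

  Now choose a $\U'$-filtration of $X'$ by Lemma~\ref{lem:criterion}, apply $\Psi$
  to its complex, and let $X$ be an object with the resulting complex. The claim,
  applied in $\T$ and in $\T'$, gives the isomorphisms.
\end{proof}

\begin{theorem}\label{thm:top}
  For every $n\geq4$ there is a topological $n$-angulated category $\U$ which is
  not algebraic. Moreover, no $n$-angulation of $\U$ with the same suspension is
  algebraic.
\end{theorem}

\begin{proof}
  Choose a prime $p\equiv1\pmod d$, so that $d$ divides $q=2p-2$. Let
  $R=\ell\otimes\Sph[\N^r]$. Apply Theorem~\ref{thm:main} to the $\ell$-linear
  category $\Perf(R)$ and the $d$-sparse class $\{R\}$, as in
  Example~\ref{ex:ell}. We obtain a $d\Z$-cluster tilting subcategory
  $\U\subseteq\T=h\C'$ which contains $R$, and $\hom(R,R)=R$ in $\C'$.

  Suppose that $(\U,\Sigma^d)$ has an algebraic $n$-angulation. By Kvamme's
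  theorem there are an algebraic triangulated category $\T'$, a $d\Z$-cluster
  tilting subcategory $\U'\subseteq\T'$, and an equivalence $\Psi\colon\U'\to\U$
  commuting with $\Sigma^d$. Choose $P\in\U'$ with $\Psi P\cong R$. By
  \cite[\S3.6]{Ke} there is a dg ring $R'$ such that the triangulated subcategory
  generated by $P$ is equivalent to the homotopy category of finite cell
  $R'$-modules, with $P$ corresponding to $R'$.

  Both $R$ and $R'$ are $d$-sparse, and $\Psi$ identifies their homotopy groups in
  degrees divisible by $d$, compatibly with composition. So $R'$ satisfies the
  standing assumptions of Section~\ref{sec:module}. By
  Proposition~\ref{prop:module}(2), there is an object $X'\in\T'$ such that
  $\T'(P,X')\cong M$, such that $\T'(\Sigma^jP,X')=0$ for all other $j<q$, and
  such that $v\colon\T'(P,X')\to\T'(\Sigma^qP,X')$ is bijective.

  Let $X\in\T$ be given by Lemma~\ref{lem:transfer}. Evaluating the isomorphisms
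  of that lemma on the objects $\Sigma^{di}P$ shows that
  $\T(\Sigma^jR,X)\cong\T'(\Sigma^jP,X')$ for all $j\in\Z$. By naturality these
  isomorphisms are $\Lambda$-linear, and they commute with $v$ because
  $v\colon\Sigma^qP\to P$ is a morphism of $\U'$. Thus the $R$-module $\hom(R,X)$
  realizes $M$ through degree $q$. This contradicts
  Proposition~\ref{prop:module}(1).
\end{proof}

\end{document}
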